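\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[a4paper, total={6.7in, 9in}]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{open}[theorem]{Open Problem}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\T}{{\sf T}}
\newcommand{\Star}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}

\title{The sharp angle for triangles inscribed in planar domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

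\begin{document}
\maketitle

\begin{abstract}
We prove that every non-empty bounded open set in the plane has an inscribed triangle whose angles are all at least $36$ degrees. Here inscribed means that the vertices lie on the boundary and the rest of the triangle lies in the set.

The number $36$ is optimal: every triangle inscribed in the regular five-pointed star has an angle of at most $36$ degrees.

This determines a constant introduced by Violo, who placed it between about $0.3$ and $55$ degrees, and shows that it is attained. We also prove that every extremal set has an inscribed convex pentagon whose diagonals form a star with five angles of $36$ degrees.
\end{abstract}

\section{Introduction}
This paper determines how fat a triangle one can always inscribe in a bounded open subset of the plane. A closed triangle, or more generally a closed convex polygon, is \emph{inscribed} in an open set $\Omega\subset\rr^2$ if its vertices belong to $\partial\Omega$ and all its other points belong to $\Omega$. In particular its sides may touch $\partial \Omega$ only at their endpoints. No regularity or connectedness is required of $\Omega$. The starting point of the subject is the following result.

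\begin{theorem}[Bruckner, \cite{bruckner}]
Every non-empty bounded open subset of $\rr^2$ has a non-degenerate inscribed triangle.
\end{theorem}

Which shapes can occur? If one asks only that the vertices lie on a given Jordan curve, then every shape does \cite{meyerson,nielsen}; see \cite{survey} for this circle of problems. The requirement that the triangle stay inside the set changes the answer. Write $\alpha(\T)$ for the smallest angle of a triangle $\T$, $A(\T)$ for its area, and $r(\Omega)$ for the largest radius of an open disc contained in $\Omega$. Violo \cite{violo} introduced the constant
\[
\Theta:=\inf_{\Omega}\ \sup\{\alpha(\T)\ :\ \T\text{ is inscribed in }\Omega\},
\]
where $\Omega$ ranges over the non-empty bounded open subsets of $\rr^2$, and proved that it is neither $0$ nor $\pi/3$.

\begin{theorem}[Violo, {\cite[Theorems 1.4 and 1.6]{violo}}]
Every non-empty bounded open set $\Omega\subset\rr^2$ has an inscribed triangle with $\alpha(\T)\ge\frac14\arcsin\frac1{45}$ and $A(\T)\ge10^{-5}r(\Omega)^2$. There is a hexagon all of whose inscribed triangles satisfy $\alpha(\T)\le\arctan\sqrt2$.
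\end{theorem}

Thus $0.31^\circ<\Theta<54.8^\circ$, and we know of no later improvement of either bound. Violo asked for the value of $\Theta$, and whether some open set realizes it \cite[Open Problems 1.9 and 1.10]{violo}. We answer both questions. Our main result is the following.

\begin{theorem}\label{thm:main}
Every non-empty bounded open set $\Omega\subset\rr^2$ has an inscribed triangle $\T$ with
\[
\alpha(\T)\ge\frac\pi5 .
\]
Moreover $\T$ can be chosen with $A(\T)\ge\frac13\,r(\Omega)^2$.
\end{theorem}

We do not claim that the constant $\frac13$ is sharp. The angle is. Let $\Star$ be the open region enclosed by the outline of the regular pentagram (Figure \ref{fig:star}).

\begin{theorem}\label{thm:star}
Every triangle $\T$ inscribed in $\Star$ satisfies $\alpha(\T)\le\pi/5$.
\end{theorem}

\begin{figure}[!ht]
\centering
\begin{tikzpicture}[scale=0.95]
\draw[thick,fill=gray!15] (90:1)--(126:2.618)--(162:1)--(198:2.618)--(234:1)--(270:2.618)--(306:1)--(342:2.618)--(18:1)--(54:2.618)--cycle;
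\draw[dashed] (90:1)--(162:1)--(234:1)--(306:1)--(18:1)--cycle;
\draw[fill=gray!50] (90:1)--(234:1)--(306:1)--cycle;
\node at (234:1.4) {$V_0$};
\node at (306:1.4) {$V_1$};
\node at (18:1.4) {$V_2$};
\node at (90:1.4) {$V_3$};
\node at (162:1.4) {$V_4$};
\end{tikzpicture}
\caption{The star $\Star$ and an inscribed triangle with smallest angle $\pi/5$}
\label{fig:star}
\end{figure}

\begin{cor}
$\Theta=\pi/5$, and the infimum defining $\Theta$ is attained by the interior of a polygon.
\end{cor}

The value is the same if the sides of the triangles are allowed to touch the boundary, see Corollary \ref{cor:weak}. Applying Theorem \ref{thm:main} to $\{f<0\}$ also improves the application given in \cite[Corollary 1.7]{violo}: if $f:\rr^2\to\rr$ is continuous and $\{f<0\}$ is non-empty and bounded, then there is a triangle with all angles at least $36^\circ$ such that $f$ vanishes at its vertices and is negative at its other points.

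The pentagon enters the lower bound as well. A \emph{tip triangle} of a convex pentagon is a triangle spanned by a vertex, its \emph{apex}, and the opposite side, its \emph{base}. The five apex angles are the angles of the star drawn by the diagonals, so they add up to $\pi$. We deduce Theorem \ref{thm:main} from this identity and from the next statement, in which $\arccos\frac45\approx36.87^\circ$ is strictly larger than $\pi/5$.

\begin{theorem}\label{thm:dich}
Let $\Omega\subset\rr^2$ be non-empty, bounded and open, and let $\beta<\arccos\frac45$. Then at least one of the following holds:
\begin{enumerate}[label=\roman*)]
\item $\Omega$ has an inscribed triangle $\T$ with $\alpha(\T)>\beta$ and $\diam\T\ge\frac75r(\Omega)$;
\item $\Omega$ has an inscribed convex pentagon whose diagonals have length at least $\frac75r(\Omega)$ and whose five tip triangles have both base angles larger than $\beta$.
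\end{enumerate}
\end{theorem}

\begin{cor}[Extremal sets]\label{cor:rigid}
If every triangle inscribed in a non-empty bounded open set $\Omega$ satisfies $\alpha(\T)\le\pi/5$, then $\Omega$ has an inscribed convex pentagon whose five apex angles all equal $\pi/5$.
\end{cor}

As in \cite{violo}, the difficulty lies in long and narrow parts of $\Omega$. They are treated there by producing wider and wider rectangles. We instead pass to finite sets and study their greedy triangulation, a classical object of computational geometry (see e.g.\ \cite{greedy1,greedy2}). The polygons that we call strips are the hourglasses of shortest path theory \cite{hourglass}, and concave chains also appear in the analysis of greedy triangulations in \cite{quasi}. No theorem from these papers is needed. Our example, like those in \cite{bruckner,violo}, rests on the fact that a convex subset of the complement contains at most one vertex of an inscribed triangle.

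We leave two questions open. The second is related to \cite[Open Problem 3.7]{violo}.

\begin{open}
Which pentagons occur in Corollary \ref{cor:rigid}?
\end{open}
\begin{open}
What is the value of the infimum defining $\Theta$ when $\Omega$ ranges over the interiors of smooth Jordan curves?
\end{open}

Section \ref{sec:pre} contains notation and three elementary lemmas. Theorem \ref{thm:star} is proved in Section \ref{sec:star}. In Section \ref{sec:main} we prove Theorems \ref{thm:main} and \ref{thm:dich} and Corollary \ref{cor:rigid}, assuming two lemmas on polygons whose proofs occupy Section \ref{sec:strips}.

\section{Preliminaries and notations}\label{sec:pre}
We write $\cl$, $\Int$ and $\conv$ for closure, interior and convex hull, $B_r(x)$ for an open disc, $AB$ for a closed segment and $|AB|$ for its length. The angle of a given polygon at its vertex $A$ is $\widehat A$. Throughout the paper
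\[
\theta:=\arccos\frac45\in\Big(\frac\pi5,\frac\pi4\Big),\qquad \gamma:=\frac{\pi-\theta}2>\frac\pi3 .
\]
We shall use the values
\[
\sin\theta=\frac35,\qquad \tan\theta=\frac34,\qquad \frac{\sin3\theta}{\sin\theta}=\frac{39}{25},\qquad \frac{\sin4\theta}{\sin\theta}=\frac{112}{125},\qquad \cos\gamma=\frac1{\sqrt{10}}<\frac13 .
\]
A triangle is \emph{fat} if $\alpha(\T)\ge\theta$ and \emph{thin} otherwise. In a thin triangle the angle opposite a shortest side is less than $\theta$, and the angle opposite a longest side is greater than $\gamma$.

\begin{lemma}\label{lem:tri}
Let $VAB$ be a triangle.
\begin{enumerate}[label=(\alph*)]
\item If all its sides have length in $[1,\sqrt{5/2}]$, it is fat.
\item If all its sides have length at least $1$, $|VA|,|VB|\le\frac32$ and $\widehat V\le2\theta$, it is fat.
\item If $\widehat V<\theta$ and $\frac\pi2-\theta\le\widehat A\le\frac\pi2$, then $|AB|<\frac34|VB|$.
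\end{enumerate}
\end{lemma}
\begin{proof}
(a) The convex function $a^2+b^2-\frac85ab$ is at most $1$ at the four corners of the square $[1,\sqrt{5/2}]^2$, hence on the whole square. So the side lengths, in any order, satisfy $a^2+b^2-c^2\le\frac85ab$, and every angle has cosine at most $\frac45$.

(b) If $|AB|\le\frac32$, apply (a). Otherwise $\widehat V$ is the largest angle, so $\widehat V>\theta$ and $\widehat A,\widehat B$ are acute. If $\widehat A<\theta$, then $\widehat B>\pi-3\theta$ and $|VA|/|VB|=\sin\widehat B/\sin\widehat A>\frac{39}{25}>\frac32$, which is impossible. The same holds for $\widehat B$.

(c) We have $|AB|/|VB|=\sin\widehat V/\sin\widehat A<\tan\theta$.
\end{proof}

A \emph{polygon} is the closed region bounded by a simple closed polygonal curve. A vertex is \emph{convex} if its interior angle is less than $\pi$ and \emph{reflex} if it is greater than $\pi$. A \emph{diagonal} of a polygon $F$ is a segment that joins two vertices and whose relative interior lies in $\Int F$. A \emph{triangle of $F$} is a triangle each of whose sides is a side or a diagonal of $F$. It is contained in $F$. The next fact is standard, see e.g.\ \cite[Section 1.2]{orourke}.

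\begin{lemma}\label{lem:diag}
Let $C$ be a convex vertex of a polygon $F$, with neighbours $A$ and $B$, and suppose that no vertex lies in the relative interior of $AB$. Then either $ACB$ is a triangle of $F$, or there is a vertex $W$ in the interior of $ACB$ such that $CW$ is a diagonal. In the second case $|CW|<\max\{|CA|,|CB|\}$.
\end{lemma}
\begin{proof}
No side of $F$ crosses $CA$ or $CB$. Hence, if $ACB$ contains no further vertex, no side enters it. Otherwise take as $W$ a further vertex in $ACB$ farthest from the line $AB$. For the same reason no side enters the part of $ACB$ that is farther from that line than $W$.
\end{proof}

Compactness arguments naturally give polygons whose sides touch the boundary. The last lemma of this section turns such polygons into inscribed ones. Given a bounded open set $\Omega$, fix $R$ with $\Omega\subset B_R(0)$ and put $K:=\cl(B_R(0))\setminus\Omega$. For $\eta>0$ define
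\begin{equation}\label{eq:eta}
\rho(x):=\eta\Big(1-\frac{|x|^2}{2R^2}\Big),\qquad \Omega_\eta:=\Omega\setminus\bigcup_{x\in K}\cl\big(B_{\rho(x)}(x)\big).
\end{equation}
The union is compact, so $\Omega_\eta$ is open, and $r(\Omega_\eta)\ge r(\Omega)-\eta$. What matters is that $\rho$ is strictly concave.

\begin{lemma}[Concave thickening]\label{lem:thick}
Let $A_1',\dots,A_k'\in\partial\Omega_\eta$, $k\ge3$, be distinct points whose convex hull is contained in $\cl(\Omega_\eta)$. Then there are points $A_i$ with $|A_i-A_i'|\le\eta$ which are the vertices of a convex $k$-gon inscribed in $\Omega$.
\end{lemma}
\begin{proof}
Every point of $\partial\Omega_\eta$ belongs to the union in \eqref{eq:eta}, so we can choose $A_i\in K$ with $|A_i-A_i'|\le\rho(A_i)$. None of the open discs $B_{\rho(x)}(x)$, $x\in K$, meets $\cl(\Omega_\eta)$. The $A_i$ are therefore distinct: if $A_i=A_j$ with $i\neq j$, the midpoint of $A_i'A_j'$ would lie in $B_{\rho(A_i)}(A_i)$.

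Let $x=\sum\mu_iA_i$ be a convex combination with at least two non-zero coefficients, and set $x':=\sum\mu_iA_i'\in\cl(\Omega_\eta)$. By strict concavity
\[
|x-x'|\le\sum\mu_i\rho(A_i)<\rho(x).
\]
Hence $x\notin K$. As $|x|\le R$, this means $x\in\Omega$. In particular no $A_i$ is a convex combination of the others. So the $A_i$ are the vertices of a convex $k$-gon, all other points of which lie in $\Omega$, and $A_i\in\cl(\Omega)\setminus\Omega=\partial\Omega$.
\end{proof}

\section{A star without inscribed triangles fatter than 36 degrees}\label{sec:star}
Let $V_i$, $i\in\mathbb Z/5\mathbb Z$, be the consecutive vertices of a regular pentagon on the unit circle. Let $\ell_i$ be the line $V_iV_{i+1}$ and $H_i$ the closed half plane bounded by $\ell_i$ that does not contain the origin. The star $\Star$ is the set of points that belong to at most one $H_i$. Since $H_{i-1}\cap H_{i+1}\subset H_i$, its complement is the union of the five convex cones
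\[
W_i:=H_{i-1}\cap H_i=\{V_i+a(V_i-V_{i-1})+b(V_i-V_{i+1})\ :\ a,b\ge0\}.
\]
The last expression shows that $W_i$ is disjoint from the open unit disc and that $W_{i+3}\cap H_i=\emptyset$. Note also that $\Star\cap\ell_i$ is the relative interior of $V_iV_{i+1}$.

\begin{proof}[Proof of Theorem \ref{thm:star}]
Suppose that $X\in W_i$ and $Y\in W_{i+1}$ are two vertices of an inscribed triangle. The relative interior of $XY$ lies in $H_i$ and in $\Star$, so it avoids $H_{i-1}$ and $H_{i+1}$. Therefore
\begin{equation}\label{eq:adj}
X\in\ell_{i-1},\qquad Y\in\ell_{i+1},\qquad X,Y\notin\Int H_{i-1}\cup\Int H_{i+1}.
\end{equation}
Now let $\T$ be inscribed in $\Star$. By convexity each $W_i$ contains at most one of its vertices. So the vertices lie in three different cones, whose indices are either $i-1,i,i+1$ or $i,i+1,i+3$ for some $i$.

\medskip
\noindent\textbf{Case 1:} the vertices are $X\in W_{i-1}$, $Z\in W_i$, $Y\in W_{i+1}$. Applying \eqref{eq:adj} to $X,Z$ and to $Z,Y$ gives $Z\in\ell_{i-1}\cap\ell_i$, that is $Z=V_i$, and
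\[
X\in H_{i-1}\setminus\Int H_i,\qquad Y\in H_i\setminus\Int H_{i-1}.
\]
These two sets are vertically opposite sectors of opening $2\pi/5$ with vertex $V_i$. Hence $\widehat Z\ge3\pi/5$, and one of the other angles is at most $\pi/5$.

\medskip
\noindent\textbf{Case 2:} the vertices are $X\in W_i$, $Y\in W_{i+1}$, $Z\in W_{i+3}$. Since $X\in H_i$ and $Z\notin H_i$, the side $ZX$ meets $\ell_i$ at a point $X^*\ne Z$. If $X^*=X$, then $X^*=V_i$ by \eqref{eq:adj}. Otherwise $X^*\in\Star\cap\ell_i$. In both cases $X^*\in V_iV_{i+1}$, and likewise $ZY$ meets $V_iV_{i+1}$. Thus $\widehat Z\le\angle V_iZV_{i+1}$. The point $Z$ lies outside the open unit disc, on the same side of $\ell_i$ as the longer arc from $V_i$ to $V_{i+1}$. By the inscribed angle theorem $\angle V_iZV_{i+1}\le\pi/5$.
\end{proof}

Following \cite{violo}, call a triangle \emph{weakly inscribed} in $\Omega$ if its vertices lie in $\partial\Omega$ and its interior lies in $\Omega$. Inscribed triangles are weakly inscribed, so Theorem \ref{thm:main} applies to this notion too. It remains sharp.

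\begin{cor}\label{cor:weak}
For every $\eps>0$ there is a non-empty bounded open set in which every weakly inscribed triangle $\T$ satisfies $\alpha(\T)\le\pi/5+\eps$.
\end{cor}
\begin{proof}
Take $\Star_\eta$ as in \eqref{eq:eta}, with $\eta$ small. Suppose that $\T'$ is weakly inscribed in $\Star_\eta$ and $\alpha(\T')>\pi/5+\eps$. By Lemma \ref{lem:thick}, moving its vertices by at most $\eta$ gives a triangle $\T$ inscribed in $\Star$. Two vertices of $\T$ lie in cones with non-consecutive indices. Such cones are disjoint and $\cl(\Star)$ is compact, so $\diam\T\ge c$ for an absolute constant $c>0$. All sides of $\T'$ then have length at least $(c-2\eta)\sin(\pi/5)$. If $\eta$ is small enough in terms of $\eps$, it follows that $\alpha(\T)>\pi/5$, contrary to Theorem \ref{thm:star}.
\end{proof}

\section{Existence of inscribed triangles with angles at least 36 degrees}\label{sec:main}
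We begin with an outline. We replace the complement of $\Omega$ by a finite set and triangulate it greedily, from the shortest edge to the longest. We then delete the edges one by one in the opposite order. Every deletion merges two faces along an edge that is longer than the other sides of the merged face and shorter than its other diagonals. We show that, unless a fat triangle or a special pentagon appears, every face remains a triangle or a strip with two concave walls. Such a face is no wider than its longest side. This is absurd once only short edges are left, because some face contains the centre of a large empty disc.

The two objects that we look for are the following.

\begin{definition}
Let $t>0$. A \emph{$t$-configuration} is either
\begin{enumerate}
\item[(T)] the three vertices of a fat triangle of diameter at least $t$, or
\item[(P)] five points $A_i$, $i\in\mathbb Z/5\mathbb Z$, lying in this cyclic order on the boundary of their convex hull, such that for every $i$ we have $|A_iA_{i+2}|\ge t$ and the triangle $A_iA_{i+2}A_{i+3}$ has angle at least $\pi-4\theta$ at $A_i$ and at least $\theta$ at its other two vertices.
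\end{enumerate}
\end{definition}

\begin{remark}\label{rmk:stable}
All triangles named in the definition have diameter at least $t$ and angles at least $\pi-4\theta>0$. So the points of a $t$-configuration are at mutual distance at least $t\sin4\theta$, and their convex hull contains a disc of radius $ct$, with $c>0$ absolute. Their cyclic order is the order of their directions from the centre of this disc. It follows that the $t$-configurations in a given compact set form a compact family. Moreover, suppose that the points of one of them are moved by at most $\eta$ to the vertices of a convex polygon. Then, uniformly over the family, the cyclic order is unchanged for small $\eta$, and the angles of the triangles above change by $o(1)$ as $\eta\to0$.
\end{remark}

A finite set is \emph{generic} if no three of its points are collinear and the distances between its points are all different.

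\begin{prop}[Finite sets]\label{prop:finite}
Let $S\subset\rr^2$ be a generic finite set with at least three points and let $t>0$. Suppose that all sides of $\conv S$ have length at most $t$, and that some point of $\conv S$ is at distance greater than $t/\sqrt2$ from $S$. Then $S$ contains a $t$-configuration whose convex hull has no point of $S$ in its interior.
\end{prop}

We first deduce the results of the Introduction from this proposition.

\begin{proof}[Proof of Theorem \ref{thm:dich}]
Rescale so that $r(\Omega)=1$ and set $t:=1.41$, so that $\frac75<t<\sqrt2$. Take $\eta$ small and let $U:=\Omega_\eta$. Then $U$ contains a disc $B_r(O)$ with $r>t/\sqrt2$.

Let $D$ be a closed disc with $\cl(U)\subset\Int D$ and put $E:=D\setminus U$. Choose generic finite sets $S_n\subset D$ which converge to $E$ in the Hausdorff distance and whose points on $\partial D$ cut $\partial D$ into arcs of length at most $1/n$. A side of $\conv S_n$ is contained in a chord of $D$ that cuts off part of one of these arcs. So for large $n$ all sides of $\conv S_n$ are shorter than $t$. Also, for large $n$, the point $O$ belongs to $\conv S_n$ and is at distance greater than $t/\sqrt2$ from $S_n$. Proposition \ref{prop:finite} gives a $t$-configuration in $S_n$ whose convex hull $\Pi_n$ has no point of $S_n$ in its interior.

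Along a subsequence these configurations converge to a $t$-configuration contained in $E$. Let $\Pi\subset D$ be its convex hull. If some $x\in E$ were interior to $\Pi$, a fixed disc around $x$ would be contained in $\Pi_n$ for large $n$, and it would contain points of $S_n$. Hence $\Int\Pi\subset U$. Therefore $\Pi\subset\cl(U)$ and the points of the configuration lie in $\partial U$.

By Lemma \ref{lem:thick} we can move these points by at most $\eta$ to the vertices of a triangle or of a convex pentagon inscribed in $\Omega$. Since $\beta<\theta$ and $t>\frac75$, Remark \ref{rmk:stable} shows that, for $\eta$ small enough, we obtain i) in case (T) and ii) in case (P).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:rigid}]
Apply Theorem \ref{thm:dich} with $\beta=\pi/5$. In case ii) the five tip triangles are inscribed in $\Omega$. Their apex angles add up to $\pi$, so one of them is at least $\pi/5$. In both cases we find an inscribed triangle $\T$ with $\alpha(\T)\ge\pi/5$ whose longest side has length $L\ge\frac75r(\Omega)$. It contains the isosceles triangle on that side with base angles $\pi/5$, so
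\[
A(\T)\ge\frac{L^2}4\tan\frac\pi5\ge\frac{49}{100}\tan\frac\pi5\;r(\Omega)^2>\frac13r(\Omega)^2 .
\]
Under the assumption of Corollary \ref{cor:rigid}, case i) is impossible, and in case ii) every apex angle is at most $\pi/5$. As their sum is $\pi$, they all equal $\pi/5$.
\end{proof}

To prove Proposition \ref{prop:finite} we need to describe the faces that can occur.

\begin{definition}
A \emph{strip} is a polygon that has two disjoint sides, its \emph{ends}, whose four endpoints are convex vertices, and whose other vertices are all reflex. A convex quadrilateral is a strip, and either pair of opposite sides may serve as its ends.

A polygon $F$ is \emph{$t$-admissible} if no three of its vertices are collinear, its sides have length at most $t$, its diagonals have length greater than $t$, and every triangle of $F$ of diameter at least $t$ is thin.
\end{definition}

The next two lemmas are proved in Section \ref{sec:strips}.

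\begin{lemma}[Strips are narrow]\label{lem:narrow}
Let $F$ be a $t$-admissible triangle or strip.
\begin{enumerate}[label=\roman*)]
\item Every point of $F$ is within distance $t/\sqrt2$ of a vertex.
\item If $PQ$ is a side of length $t$, then $F$ lies on one side of the line $PQ$ and meets it only along $PQ$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Gluing]\label{lem:glue}
Let each of $F_1,F_2$ be a $t$-admissible triangle or strip. Suppose that they have a common side $PQ$ of length $t$ and lie on opposite sides of it, so that $F:=F_1\cup F_2$ is a polygon. Suppose also that no three vertices of $F$ are collinear, that all diagonals of $F$ have length at least $t$, and that all triangles of $F$ of diameter at least $t$ are thin. Then either $F$ is a strip, or $F$ is a convex pentagon whose vertices form a $t$-configuration.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:finite}]
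Assume that there is no such configuration. In particular, every triangle with vertices in $S$, diameter at least $t$ and no point of $S$ in its interior is thin.

Examine the segments between points of $S$ in order of increasing length, and accept a segment if it crosses none of those already accepted. The accepted segments $e_1,\dots,e_N$, listed in order of increasing length, form a maximal non-crossing family, hence a triangulation of $S$. Let $k_0$ be the number of those of length at most $t$. The sides of $\conv S$ are among $e_1,\dots,e_{k_0}$. Put $t_{k_0}:=t$ and $t_k:=|e_k|$ for $k>k_0$.

For $k_0\le k\le N$, a \emph{face of level $k$} is a bounded component of $\rr^2\setminus(S\cup e_1\cup\dots\cup e_k)$. By the acceptance rule,
\begin{equation}\label{eq:greedy}
\parbox{0.8\textwidth}{a segment between points of $S$ whose relative interior lies in a face of level $k$ is longer than $t_k$, and if $k<N$ it is at least as long as $e_{k+1}$.}
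\end{equation}
Indeed, if $k=N$ there is no such segment. If $k<N$ and it were shorter than $e_{k+1}$, it would have been accepted and would be one of $e_1,\dots,e_k$; and $|e_{k+1}|>t_k$.

We claim that every face of level $k$ is the interior of a triangle or a strip with sides among $e_1,\dots,e_k$. By \eqref{eq:greedy} and our assumption, such a polygon is automatically $t_k$-admissible.

The claim holds for $k=N$. Suppose that it holds for some $k>k_0$. The edge $e_k$ is not a side of $\conv S$, so there is a face of level $k$ on each side of it. Their closures $F_1,F_2$ have $e_k$ as a side of length $t_k$. By Lemma \ref{lem:narrow} ii) they lie on opposite sides of the line through $e_k$ and meet only along $e_k$. Thus $F:=F_1\cup F_2$ is a polygon. Its interior is a face of level $k-1$, and all other faces of level $k-1$ are faces of level $k$. By \eqref{eq:greedy} the diagonals of $F$ have length at least $t_k$, and by our assumption its triangles of diameter at least $t_k$ are thin. So Lemma \ref{lem:glue} applies. The pentagon is excluded by our assumption, because $t_k\ge t$. Hence $F$ is a strip, and the claim holds for $k-1$.

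For $k=k_0$ we conclude that $\conv S$ is covered by $t$-admissible triangles and strips with vertices in $S$. By Lemma \ref{lem:narrow} i), every point of $\conv S$ is within distance $t/\sqrt2$ of $S$. This contradicts the hypothesis.
\end{proof}

\section{Proof of the technical Lemmas \ref{lem:narrow} and \ref{lem:glue}}\label{sec:strips}
By scaling we take $t=1$ throughout this section, and \emph{admissible} means $1$-admissible. Every triangle that is declared thin below is a triangle of the polygon under discussion and has a side of length at least $1$.

\begin{lemma}[Ears]\label{lem:ear}
Let $F$ be an admissible polygon with at least four vertices and let $C$ be a convex vertex with neighbours $A,B$. Then $AB$ is a diagonal and $\widehat C>\gamma$. If $|CA|=1$, then $\angle CAB<\theta$.
\end{lemma}
\begin{proof}
The second alternative in Lemma \ref{lem:diag} would give a diagonal shorter than $1$. So $AB$ is a diagonal, and it is the longest side of the thin triangle $ACB$. If $|CA|=1$, then $CB$ is a shortest side.
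\end{proof}

List the vertices of a strip counterclockwise as $X_0,\dots,X_m,Y_n,\dots,Y_0$, where $m,n\ge1$ and the ends are $X_0Y_0$ and $X_mY_n$ (Figure \ref{fig:strip}). The paths $X_0\cdots X_m$ and $Y_0\cdots Y_n$, oriented in this way, are the \emph{lower} and \emph{upper walls}. The four convex vertices are the \emph{corners} and the others are the \emph{inner vertices}. For $s\in[0,1]$ the \emph{ruling} $R_s$ is the segment from $(1-s)X_0+sX_m$ to $(1-s)Y_0+sY_n$. Reflections exchange the two walls or the two ends, and we use these symmetries freely.

\begin{figure}[!ht]
\centering
\begin{tikzpicture}[scale=1.25]
\draw[thick,fill=gray!15] (0,0)--(1.2,0.15)--(2.5,0.22)--(3.8,0.17)--(5,0)--(4.9,2)--(3.1,1.78)--(1.7,1.8)--(0.2,2)--cycle;
\draw[dotted] (0,0)--(5,0);
\draw[dotted] (0.2,2)--(4.9,2);
\draw (1.2,0.15)--(1.7,1.8)--(2.5,0.22);
\draw[dashed] (1.606,0)--(1.71,2);
\foreach \p in {(0,0),(1.2,0.15),(2.5,0.22),(3.8,0.17),(5,0),(4.9,2),(3.1,1.78),(1.7,1.8),(0.2,2)} \fill \p circle (1.2pt);
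\node[left] at (0,0) {$X_0$};
\node[left] at (0.2,2) {$Y_0$};
\node[right] at (5,0) {$X_m$};
\node[right] at (4.9,2) {$Y_n$};
\node at (1.7,2.2) {$V$};
\node at (1.15,-0.2) {$X$};
\node at (1.62,-0.2) {$Z$};
\node at (2.5,-0.2) {$X'$};
\end{tikzpicture}
\caption{A strip. The dashed ruling through $V$ meets the side $XX'$ at $Z$, so $V$ faces $XX'$}
\label{fig:strip}
\end{figure}

\begin{lemma}[Rulings]\label{lem:rul}
Let $F$ be an admissible strip.
\begin{enumerate}[label=\roman*)]
\item The direction of any side of one wall differs by less than $\theta$ from that of any side of the other. In coordinates in which a given side of the lower wall points along the positive $x$-axis, the lower wall is the graph of a concave function.
\item $\conv F$ is the quadrilateral whose vertices are the four corners, and $F$ meets the line through an end only along that end.
\item The rulings have length at most $1$ and partition $\conv F$. Each meets each wall exactly once, and $s$ increases strictly along each wall. The set $R_s\cap F$ is the segment between the two intersection points, and for $0<s<1$ its relative interior lies in $\Int F$.
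\end{enumerate}
\end{lemma}
\begin{proof}
Let $a_i$, $b_j$, $c$, $c'$ be the direction angles of the vectors $X_i-X_{i-1}$, $Y_j-Y_{j-1}$, $u:=Y_0-X_0$ and $u':=Y_n-X_m$. Following the boundary of $F$, and using the formula for the sum of its interior angles, we can choose these real numbers so that $a_1>\dots>a_m$, $b_1<\dots<b_n$ and
\[
c=a_1+\widehat X_0=b_1+\pi-\widehat Y_0,\qquad c'=a_m+\pi-\widehat X_m=b_n+\widehat Y_n .
\]
The four corner angles exceed $\gamma$ by Lemma \ref{lem:ear}, and $\pi-2\gamma=\theta$. So for all $i,j$
\[
-\theta<\widehat X_0+\widehat Y_0-\pi=b_1-a_1\le b_j-a_i\le b_n-a_m=\pi-\widehat X_m-\widehat Y_n<\theta .
\]
In particular $a_1-a_m<2\theta<\pi/2$, and i) follows.

Next, $c-a_i\ge\widehat X_0>\gamma$ and $c-b_j\le\pi-\widehat Y_0<\pi-\gamma$. Since $|b_j-a_i|<\theta<\gamma$, all the numbers $c-a_i$ and $c-b_j$ lie in $(0,\pi)$. By symmetry the same holds for $c'$. Thus
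\begin{equation}\label{eq:det}
\det(w,u)>0\quad\text{and}\quad\det(w,u')>0\qquad\text{for every oriented side $w$ of a wall.}
\end{equation}
Hence, starting from either end, both walls move strictly away from the line through that end, on the same side of it. Both ends are therefore sides of $\conv F$. A reflex vertex is not a vertex of $\conv F$, so ii) follows.

The vector of $R_s$ is $u_s=(1-s)u+su'$, which has length at most $1$. The rulings partition $\conv F$ because the bilinear parametrization of a convex quadrilateral by the unit square is a homeomorphism. Each wall runs from $R_0$ to $R_1$, so it meets every ruling. It does so only once, because by \eqref{eq:det} the function $\det(\cdot,u_s)$ is strictly increasing along the wall and constant on $R_s$. In the bilinear coordinates the walls are thus disjoint graphs of continuous functions of $s$, and $F$ is the region between them. This proves iii).
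\end{proof}

We say that an inner vertex $V$ \emph{faces} a side of the opposite wall if the ruling through $V$ meets that side.

\begin{lemma}[Facing vertices]\label{lem:face}
If, in an admissible strip, an inner vertex $V$ faces the side $XX'$, then $VX$ and $VX'$ are diagonals and
\[
1<|VX|,\,|VX'|<\frac54,\qquad \angle XVX'<\theta,\qquad |XX'|<\frac34 .
\]
\end{lemma}
\begin{proof}
Let $XX'$ be on the lower wall, pointing along the positive $x$-axis, and let $Z\in XX'$ be on the ruling through $V$. By Lemma \ref{lem:rul} and \eqref{eq:det}, $V$ is above the axis, $|VZ|\le1$, and the relative interior of $VZ$ lies in $\Int F$. Since diagonals are longer than $1$, we have $Z\ne X,X'$.

Consider the vertices $W\ne X,X'$ of $F$ in the closed triangle $VXX'$ such that $|WZ|\le1$ and the relative interior of $WZ$ lies in $\Int F$. One of them is $V$. Choose such a $W$ closest to the axis. The segment $WZ$ cuts $F$ into two polygons, each having a convex vertex at $Z$. Apply Lemma \ref{lem:diag} to each of them at $Z$. Its second alternative would contradict the choice of $W$, so $WXX'$ is a triangle of $F$.

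Either $W=V$, or $W$ is interior to $VXX'$ and so is not a vertex of $\conv F$. Also $W$ is above the axis. By Lemma \ref{lem:rul} i) and ii), $W$ is an inner vertex of the upper wall. Hence $WX$ and $WX'$ are diagonals, and
\[
|WX|,\,|WX'|>1,\qquad |WZ|\le1,\qquad |XX'|\le1 .
\]
It follows that the foot of the altitude from $W$ lies in the relative interior of $XX'$, that this altitude has length $h\le1$, and that $\angle XWX'<\theta$. The altitude splits this angle into two positive angles $\omega,\omega'$, and
\[
|WX|,\,|WX'|<\frac h{\cos\theta}\le\frac54,\qquad |XX'|=h(\tan\omega+\tan\omega')\le h\tan(\omega+\omega')<\frac34 .
\]
It remains to see that $W=V$. Otherwise $W$ is interior to $VXX'$, so the line $VW$ meets the segment $XX'$. It therefore makes an angle less than $\theta$ with the vertical. But $V$ and $W$ both lie on the upper wall, so by Lemma \ref{lem:rul} i) this line makes an angle less than $\theta$ with the horizontal. This is impossible, since $2\theta<\pi/2$.
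\end{proof}

We record a consequence of Lemma \ref{lem:rul} iii). Let $PQ$ be an end of an admissible strip with at least five vertices, and let $P',Q'$ be the neighbours of $P,Q$ on the walls. At least one of $P',Q'$ is an inner vertex. Taking the one whose ruling is closer to $PQ$, we see that
\begin{equation}\label{eq:first}
\text{$P'$ is inner and faces $QQ'$,}\qquad\text{or}\qquad\text{$Q'$ is inner and faces $PP'$.}
\end{equation}

\begin{lemma}[Sides of full length]\label{lem:full}
Let $F$ be an admissible strip.
\begin{enumerate}[label=\roman*)]
\item If $F$ has at least five vertices, every side of length $1$ is an end.
\item The two sides adjacent to a side of length $1$ are shorter than $\frac34$.
\end{enumerate}
\end{lemma}
\begin{proof}
i) Suppose that a side $XX'$ of the lower wall has length $1$. By Lemma \ref{lem:face} no inner vertex faces it. So a single side $UU'$ of the upper wall meets all rulings that meet $XX'$; we label $U,U'$ in the same order as $X,X'$. If $X$ and $X'$ were both corners, then so would be $U$ and $U'$, and $F$ would have four vertices. We may thus assume that $X'$ is inner. It faces $UU'$, so $X'U$ and $X'U'$ are diagonals shorter than $\frac54$ and $\angle UX'U'<\theta$.

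If $X$ is inner too, it faces $UU'$, and $XX'U'$ is a triangle of $F$ with all sides in $[1,\frac54]$. It is fat by Lemma \ref{lem:tri}(a), a contradiction. If $X$ is a corner, then $XU$ is an end. By Lemma \ref{lem:ear} at $U$ and at $X$, the segment $XU'$ is a diagonal and $\angle XX'U<\theta$. Hence $\angle XX'U'<2\theta$. Now $XX'U'$ is a triangle of $F$ that is fat by Lemma \ref{lem:tri}(b) with $V=X'$, again a contradiction.

ii) Let $|PQ|=1$ and let $P',Q'$ be the other neighbours of $P,Q$. By i) we may regard $PQ$ as an end. By Lemma \ref{lem:ear}, $QP'$ and $PQ'$ are diagonals and
\begin{equation}\label{eq:pq}
\angle PQP'<\theta,\qquad \angle QPQ'<\theta .
\end{equation}
If $F$ has at least five vertices, by \eqref{eq:first} we may assume that $P'$ faces $QQ'$. Then $|QQ'|<\frac34$ and $d:=|QP'|\in(1,\frac54)$, and \eqref{eq:pq} gives $|PP'|^2<1+d^2-\frac85d<\frac9{16}$.

If $F$ is a quadrilateral, by symmetry it suffices to bound $|PP'|$. Suppose first that $\widehat P\le\pi/2$. In the triangle $PQP'$ the angle at $P'$ is acute, as $QP'$ is the longest side, and it exceeds $\frac\pi2-\theta$ by \eqref{eq:pq}. Lemma \ref{lem:tri}(c) gives $|PP'|<\frac34|PQ|$. Suppose now that $\widehat P>\pi/2$. In the thin triangle $PP'Q'$, whose longest side is $PQ'$, the angle at $P$ is acute and exceeds $\frac\pi2-\theta>\theta$ by \eqref{eq:pq}. So the angle at $Q'$ is less than $\theta$, and Lemma \ref{lem:tri}(c) gives $|PP'|<\frac34|P'Q'|\le\frac34$.
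\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:narrow}]
i) Every point $O\in F$ lies on a segment of length at most $1$ with both endpoints in $\partial F$. This is clear for a triangle, and for a strip it is Lemma \ref{lem:rul} iii). So a point $Z\in\partial F$ nearest to $O$ satisfies $|OZ|\le\frac12$. Either $Z$ is a vertex, or it is the orthogonal projection of $O$ on a side. In the second case an endpoint of that side is within $\frac12$ of $Z$, hence within $1/\sqrt2$ of $O$.

ii) This is clear for triangles and convex quadrilaterals. For the other strips it follows from Lemma \ref{lem:full} i) and Lemma \ref{lem:rul} ii).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:glue}]
By Lemma \ref{lem:full} i) we may regard $PQ$ as an end of each $F_i$ that is a strip. The vertices of $F$ other than $P$ and $Q$ have the same angle in $F$ as in $F_1$ or $F_2$.

\medskip
\noindent\textbf{Case 1:} $F_1$ and $F_2$ are triangles. As $PQ$ is a longest side of both, their angles at $P$ and $Q$ are acute. So $F$ is a convex quadrilateral, which is a strip.

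\medskip
\noindent\textbf{Case 2:} $F_1$ and $F_2$ are strips. We show that $P$ and $Q$ are reflex in $F$. Then $F$ is a strip whose ends are the remaining ends of $F_1$ and $F_2$.

Suppose that $P$ is convex in $F$, and let $A\in F_1$ and $B\in F_2$ be its neighbours in $F$. By Lemma \ref{lem:ear}, $QA$ and $QB$ are diagonals, the angles $\angle PQA$ and $\angle PQB$ are less than $\theta$, and the angles $\angle QPA$ and $\angle QPB$ are greater than $\gamma$. The last two have sum less than $\pi$, so each is less than $\pi-\gamma$. By Lemma \ref{lem:full} ii) we have $|PA|,|PB|<\frac34$, and therefore
\[
|QA|^2,\ |QB|^2<1+\frac9{16}+\frac32\cos\gamma<\frac94 .
\]
The quadrilateral $QAPB\subset F$ is convex, so $AB$ is a diagonal of $F$ and $|AB|\ge1$. Since $\angle AQB<2\theta$, Lemma \ref{lem:tri}(b) shows that the triangle $QAB$ of $F$ is fat, a contradiction. The same argument applies to $Q$.

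\medskip
\noindent\textbf{Case 3:} up to exchanging the indices, $F_1$ is a triangle $APQ$ and $F_2$ is a strip. If $P$ and $Q$ were both reflex in $F$, then $F$ would have just three convex vertices, and their angles would have sum less than $\pi$. But the angle at $A$ is at least $\pi/3$, since $PQ$ is a longest side of $F_1$, and the other two exceed $\gamma>\pi/3$. So this does not happen. If exactly one of them is convex, say $Q$, then $F$ is a strip whose ends are $AQ$ and the remaining end of $F_2$. We may therefore assume that $P$ and $Q$ are both convex in $F$.

\medskip
\noindent\textbf{Case 3.a:} $F_2$ has at least five vertices. We derive a contradiction. Let $P',Q'$ be the neighbours of $P,Q$ on the walls of $F_2$. By \eqref{eq:first} we may assume that $P'$ faces $QQ'$. Lemmas \ref{lem:ear}, \ref{lem:face} and \ref{lem:full} show that $P'Q$, $P'Q'$ and $PQ'$ are diagonals and that
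\[
1<|P'Q|,\,|P'Q'|<\frac54,\qquad \angle QP'Q'<\theta,\qquad \angle PQP'<\theta,\qquad |PP'|,\,|QQ'|<\frac34 .
\]
The quadrilaterals $APP'Q$ and $APQ'Q$ are contained in $F$, and they are convex because $P$ and $Q$ are convex vertices of $F$. Hence $AP'$ and $AQ'$ are diagonals of $F$. So $\T:=AP'Q'$ is a triangle of $F$ with all sides of length at least $1$. We show that it is fat.

The triangle $AP'Q$ of $F$ is thin and $AQ$ is a shortest side of it. Thus $\angle AP'Q<\theta$, and so $\angle AP'Q'<2\theta$. The triangle $APQ$ is thin and its longest side has length $1$. By Lemma \ref{lem:tri}(a) and scaling, its shortest side has length less than $\sqrt{2/5}<\frac34$.

If that side is $AP$, then $|AP'|\le|AP|+|PP'|<\frac32$, and $\T$ is fat by Lemma \ref{lem:tri}(b) with $V=P'$.

If that side is $AQ$, then $|AQ'|\le|AQ|+|QQ'|<\frac32$ and $\angle APQ<\theta$. Choose coordinates with $Q=(0,0)$, $P=(0,1)$, $P'=(x,y)$ and $A=(-u,v)$, where $x,u>0$. Put $d:=|P'Q|<\frac54$ and $a:=|AQ|<\sqrt{2/5}$. From $\angle PQP'<\theta$ we get $x<\frac35d$ and $y>\frac45d$. From $|AP|\le1$ and $\angle APQ<\theta$ we get $2v\ge a^2$ and $u<\frac35$. Hence
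\[
|AP'|^2=d^2+a^2+2xu-2yv\le d^2+a^2(1-y)+2xu<d^2+\frac25\Big(1-\frac45d\Big)+\frac{18}{25}d .
\]
The right-hand side equals $d^2+\frac25d+\frac25<\frac{197}{80}<\frac52$. All sides of $\T$ thus have length in $[1,\sqrt{5/2}]$, and $\T$ is fat by Lemma \ref{lem:tri}(a).

\medskip
\noindent\textbf{Case 3.b:} $F_2$ is a quadrilateral. Then $F$ is a convex pentagon with sides of length at most $1$ and diagonals of length at least $1$, and all its triangles are thin. In each tip triangle the base is a shortest side, so the five apex angles are less than $\theta$. As their sum is $\pi$, each exceeds $\pi-4\theta$. To obtain a $1$-configuration it remains to show that all base angles are at least $\theta$.

Let $A_0,\dots,A_4$ be the vertices in either cyclic order, and suppose that in the tip triangle $A_3A_0A_1$ the angle at $A_1$ is less than $\theta$. By the law of sines
\begin{equation}\label{eq:long}
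|A_0A_1|=|A_0A_3|\,\frac{\sin\angle A_0A_3A_1}{\sin\angle A_0A_1A_3}>\frac{\sin4\theta}{\sin\theta}=\frac{112}{125}>\frac34 .
\end{equation}
On the other hand $\angle A_1A_0A_3>\pi-2\theta$, while $\angle A_2A_0A_3$ is an apex angle. Therefore
\[
\angle A_1A_0A_2>\pi-3\theta>\frac\pi2-\theta>\theta .
\]
In the thin triangle $A_0A_1A_2$ a longest side is $A_0A_2$. So its angle at $A_0$ is acute, and its angle at $A_2$ is less than $\theta$. Lemma \ref{lem:tri}(c) gives $|A_0A_1|<\frac34|A_1A_2|\le\frac34$, contradicting \eqref{eq:long}. This completes the proof.
\end{proof}

\begin{thebibliography}{10}

\bibitem{bruckner}
{\sc A.~Bruckner}, {\em A note on convex polygons inscribed in open sets}, Math. Mag., 37 (1964), pp.~250--251.

\bibitem{greedy1}
{\sc M.~T. Dickerson, R.~L.~S. Drysdale, S.~A. McElfresh, and E.~Welzl}, {\em Fast greedy triangulation algorithms}, Comput. Geom., 8 (1997), pp.~67--86.

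\bibitem{hourglass}
{\sc L.~J. Guibas and J.~Hershberger}, {\em Optimal shortest path queries in a simple polygon}, J. Comput. System Sci., 39 (1989), pp.~126--152.

\bibitem{quasi}
{\sc C.~Levcopoulos and D.~Krznaric}, {\em Quasi-greedy triangulations approximating the minimum weight triangulation}, J. Algorithms, 27 (1998), pp.~303--338.

\bibitem{greedy2}
{\sc C.~Levcopoulos and A.~Lingas}, {\em Fast algorithms for greedy triangulation}, BIT, 32 (1992), pp.~280--296.

\bibitem{survey}
{\sc B.~Matschke}, {\em A survey on the square peg problem}, Notices Amer. Math. Soc., 61 (2014), pp.~346--352.

\bibitem{meyerson}
{\sc M.~D. Meyerson}, {\em Equilateral triangles and continuous curves}, Fund. Math., 110 (1980), pp.~1--9.

\bibitem{nielsen}
{\sc M.~J. Nielsen}, {\em Triangles inscribed in simple closed curves}, Geom. Dedicata, 43 (1992), pp.~291--297.

\bibitem{orourke}
{\sc J.~O'Rourke}, {\em Computational Geometry in C}, 2nd ed., Cambridge University Press, 1998.

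\bibitem{violo}
{\sc I.~Y. Violo}, {\em Fat triangles inscribed in arbitrary planar domains}, arXiv:2306.07571 (2023).

\end{thebibliography}
\end{document}
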